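\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[round]{natbib}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{alg}[theo]{Algorithm}
\def\eps{\varepsilon}
\def\E{\mathcal{E}}
\def\Res{\mathcal{R}}

\begin{document}

\title{\bf Specification testing for power laws: the Clauset--Shalizi--Newman test is inconsistent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A power law is usually fitted only to the observations above a threshold. In the standard procedure the threshold minimizes a Kolmogorov--Smirnov distance to the Pareto family, and the minimal distance is calibrated by a semi-parametric bootstrap. We derive the limit distribution of the resulting $p$-value under a second order condition and find that the test is inconsistent. For log-normal, exponential, Weibull and gamma data the $p$-value has one and the same limit, a random variable with values in $(0,1)$. Power laws with a logarithmic factor can produce this limit as well. The reason is that the selected threshold turns a fixed alternative into a local one. We also show that the test does not hold its level uniformly, even when an exact Pareto tail contains a fixed fraction of the data.
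\end{abstract}

\section{Introduction}

Power laws are fitted to data in almost every empirical science, for instance to city sizes, incomes, word frequencies and earthquake energies (see \citet{New2005}). The law is usually expected to hold only in the upper tail, so a threshold has to be chosen before anything can be estimated or tested. For a given number of upper order statistics the exponent is estimated as in \citet{Hill1975}. The fit can then be checked by applying the test of \citet{Lil1969} on the logarithmic scale, or by the tests of \citet{KP2008}. Data-driven choices of this number were proposed by \citet{Pic1975}, who used a minimum distance criterion, and by \citet{HW1985}, among others. We refer to \citet{dHF2006} for the general theory.

\citet{CSN2009} combine threshold selection, estimation and testing in one procedure. They choose the threshold for which the Kolmogorov--Smirnov distance between the tail data and the fitted Pareto law is smallest. This smallest distance is their test statistic, and a $p$-value is obtained by resampling from the fitted model. The procedure has become the standard in the applied literature (see \citet{Gil2015} for software). \citet{BC2019} applied its discrete version to nearly a thousand networks and concluded that scale-free networks are rare. \citet{VHHK2019} contested this conclusion and argued that a power law should mean a regularly varying tail. \citet{CFC2011} reported an example in which the procedure rejects a simulated power-law tail.

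The available theory concerns the estimator. \citet{DJRW2020} derive limit distributions for the selected threshold and the fitted exponent under Pareto and Pareto-like tails. \citet{BCHZ2020} prove that the fitted exponent is consistent for regularly varying tails. However, the claim that a data set does or does not follow a power law rests on the test, and we know of no asymptotic result on its power or its level. In particular it has remained open whether the test is consistent against log-normal and exponential data, the two alternatives on which \citet{CSN2009} illustrate it.

We show that it is not. Under a second order condition on $\log X$ the $p$-value converges in distribution to a random variable that lies in $(0,1)$ and exceeds any given level with positive probability. Its law depends only on the second order parameter. It is therefore the same for log-normal, exponential, Weibull and gamma data, for power laws with an exponential cutoff, and for the log-gamma distribution, whose tail is regularly varying. The test also fails in the other direction: along suitable sequences of distributions with an exact Pareto tail of fixed probability, it rejects with probability arbitrarily close to one.

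Our approach resembles the analysis of specification tests in transformation models by \citet{KNvK2019}. They insert a linear expansion of a nonparametric transformation estimator into a minimum distance statistic. Under local alternatives the deviation from the null hypothesis then enters the limit after location, scale and parameter directions have been projected out. The bootstrap is handled by repeating the expansion in the fitted model. Here the transformation is the quantile function of $\log X$ on the exponential scale, and the parametric class consists of the affine maps. The new feature is that the statistic is also minimized over the range on which the distance is measured. This minimization selects the range on which a {\it fixed} alternative is a {\it local} one. The fitted model is again a local alternative, with a random deviation, so the bootstrap distribution stays random in the limit (see \citet{CG2020} for this phenomenon in other problems).

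Section \ref{model} defines the model and the statistic, and Section \ref{asympt} gives the limit distribution of the statistic. Section \ref{boot} contains the main results, on the power and the level of the bootstrap test. The assumptions are listed in Appendix \ref{assumptions} and verified for standard distributions in Appendix \ref{examples}. The proofs of the main results are collected in Appendix \ref{proofs}.

\section{The model and test statistic}\label{model}

Let $X_1,\dots,X_n$ be independent positive random variables with continuous distribution function $F$. Define
$$V(y)=\log F^{-1}(1-e^{-y}),\qquad y>0,$$
so that $\log X_i$ is distributed as the transformation $V$ of a standard exponential variable. The null hypothesis is that $1-F(x)$ is proportional to $x^{-1/\gamma}$ above some unknown threshold. Equivalently,
$$H_0:\quad V(y)=\gamma y+\beta\ \mbox{ for all } y\geq y_0,\quad\mbox{for some }\gamma>0,\ \beta\in\mathbb R,\ y_0>0.$$

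Let $L_1\geq\dots\geq L_n$ be the ordered values of $\log X_1,\dots,\log X_n$. If $e^{L_k}$ is used as threshold, the estimator of $\gamma$ and the Kolmogorov--Smirnov distance are
$$\hat\gamma_k=\frac1k\sum_{i=1}^k(L_i-L_k),\qquad
D_k=\sup_{z\geq0}\Big|\frac1k\sum_{i=1}^k I\{L_i-L_k>z\}-e^{-z/\hat\gamma_k}\Big|.$$
We call $k$ admissible if $L_k<L_1$ and either $k=n$ or $L_{k+1}<L_k$. In the original sample all $k\geq2$ are admissible almost surely, but bootstrap samples contain ties. The test statistic of \citet{CSN2009} is
\begin{equation}\label{Tn}
T_n=\min_{k\ {\rm admissible}}D_k
\end{equation}
(with $T_n=1$ if no $k$ is admissible). Let $\hat k$ be the smallest minimizer and $\hat\gamma=\hat\gamma_{\hat k}$.

It is convenient to express these quantities through the step function $Q_n(x)=L_{\lceil x\rceil}$, $0<x\leq n$, which estimates $V(\log(n/x))$. For a nonincreasing function $Q$ put
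\begin{align}
\gamma(Q,k)&=\int_0^1\{Q(sk)-Q(k)\}\,ds,\nonumber\\
D(Q,k)&=\sup_{0<s\leq1}\Big|\exp\Big(-\frac{Q(sk)-Q(k)}{\gamma(Q,k)}\Big)-s\Big|,\label{DQ}
\end{align}
with $D(Q,k)=1$ if $\gamma(Q,k)=0$. Then $\hat\gamma_k=\gamma(Q_n,k)$ and $D_k=D(Q_n,k)$ for admissible $k$, with or without ties.

We study distributions for which $V$ is asymptotically affine but not exactly so:
\begin{equation}\label{second}
\frac{V(y+x)-V(y)}{a(y)}=x+A(y)\Psi(x)+o(A(y)),\qquad y\to\infty.
\end{equation}
Here $A(y)\to0$, $\Psi(x)=(e^{\rho x}-1-\rho x)/\rho^2$ for some $\rho\leq 0$, and $\Psi(x)=x^2/2$ if $\rho=0$. The precise condition is \ref{A2} in Appendix \ref{assumptions}. For smooth $V$ one may take $a=V'$ and $A\sim V''/V'$. All these distributions violate $H_0$. Those with $\rho<0$ are close to a power law, whereas $\rho=0$ includes the log-normal and the exponential distribution.

\section{Asymptotic results}\label{asympt}

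With $k$ tail observations, the sampling error in $D_k$ is of order $k^{-1/2}$ and the lack of fit is of order $|A(\log(n/k))|$. Let $\kappa=\kappa_n$ balance the two, that is,
$$\kappa\,A(y_n)^2=1,\qquad y_n=\log(n/\kappa),$$
and write $a_n=a(y_n)$ and $A_n=A(y_n)$. Under \ref{A2} the number $\kappa$ is uniquely defined for large $n$, and $\kappa\to\infty$, $\kappa/n\to0$. On the largest $\kappa$ observations, (\ref{second}) is a local alternative of rate $\kappa^{-1/2}$.

Some further notation is needed. For a function $f$ on $(0,\infty)$ let $\|f\|_M=\sup_{0<t\leq M}t^{3/4}|f(t)|$. Let $\E$ be the space of continuous functions with $t^{3/4}f(t)\to0$ as $t\to0$. For measurable $f$ with $\|f\|_t<\infty$ define
\begin{align*}
H_tf&=\int_0^1\{f(st)-f(t)\}\,ds,\\
\Res_tf(u)&=\{f(u)-f(t)+\log(u/t)H_tf\}\,I\{u\leq t\},\\
\Pi_tf(s)&=s\,\Res_tf(st),\qquad 0<s\leq1,\\
\varphi_t(f)&=\sup_{0<s\leq1}|\Pi_tf(s)|,\qquad \Phi(f)=\inf_{t>0}\varphi_t(f).
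\end{align*}
Thus $\Res_tf$ is the residual that remains on $(0,t]$ after the location and scale directions $1$ and $\log$ have been projected out. Let $W$ be a standard Brownian motion and put
$$Z(t)=W(t)/t,\qquad \mu(t)=\Psi(-\log t),\qquad G=Z+\mu.$$
Finally let $c=\varphi_1(\mu)>0$, and set $c_\infty=c$ if $\rho=0$ and $c_\infty=\infty$ if $\rho<0$. For $\rho=0$ one finds $c=(\sqrt2-1)e^{\sqrt2-2}\approx0.23$.

\begin{lemma}\label{unique}
Almost surely the function $t\mapsto\varphi_t(G)$ has a unique minimizer $\tau\in(0,\infty)$, and $0<\Phi(G)<c_\infty$.
\end{lemma}

\begin{theo}\label{theostat}
Assume \ref{A1} and \ref{A2} from Appendix \ref{assumptions}. Then
$$\Big(\frac{\hat k}{\kappa},\ \sqrt\kappa\,T_n,\ \frac{\hat\gamma/a_n-1}{A_n}\Big)\overset{\mathcal D}{\longrightarrow}\big(\tau,\ \Phi(G),\ H_\tau G\big).$$
\end{theo}

See Appendix \ref{proofs} for both proofs.

\begin{rem}\rm
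For $\rho<0$ the limit in Theorem \ref{theostat} is essentially that of \citet{DJRW2020}. We include this case because it is needed for the test, and Lemma \ref{unique} supplies the uniqueness on which such a limit relies. The case $\rho=0$ is different, because the lack of fit does not grow with $t$: the function $\varphi_t(G)$ tends to the finite constant $c$ as $t\to\infty$. A minimizer exists only because the noise repeatedly cancels a part of the lack of fit. For log-normal data with $\operatorname{Var}(\log X_1)=\sigma^2$ the theorem gives $\hat k/(\log n)^2\to4\tau$ in distribution, and the fitted exponent $1/\hat\gamma$ grows like $(2\log n)^{1/2}/\sigma$.
\end{rem}

\section{The bootstrap test}\label{boot}

\citet{CSN2009} calibrate $T_n$ as follows.

\begin{alg}\label{algo}\rm
\begin{enumerate}[label=(\textbf{\arabic*})]
\item Compute $\hat k$, $\hat\gamma$ and $T_n$ from the data.
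\item Given the data, draw $X_1^*,\dots,X_n^*$ independently. With probability $\hat k/n$ an observation comes from the Pareto distribution with survival function $(x/e^{L_{\hat k}})^{-1/\hat\gamma}$, $x\geq e^{L_{\hat k}}$. Otherwise it is chosen uniformly from the $n-\hat k$ data points below the threshold.
\item Compute $T_n^*$ from $X_1^*,\dots,X_n^*$ by (\ref{Tn}), selecting the threshold anew.
\item Put $p_n=P(T_n^*\geq T_n\mid X_1,\dots,X_n)$ and reject $H_0$ if $p_n\leq\alpha$.
\end{enumerate}
\end{alg}

The recommended level is $\alpha=0.1$. Step (\textbf{2}) removes the residual above the threshold and leaves the data below it unchanged. Accordingly, let $Z'$ be an independent copy of $Z$ and define
\begin{equation}\label{Gstar}
G^*=G-\Res_\tau G+Z',\qquad p_\infty=P\big(\Phi(G^*)\geq\Phi(G)\mid W\big).
\end{equation}
The law of $p_\infty$ depends only on $\rho$.

\begin{theo}\label{theoboot}
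Assume \ref{A1} and \ref{A2}. Then $p_n$ converges in distribution to $p_\infty$. Moreover $0<p_\infty<1$ almost surely, and $P(p_\infty>\alpha)>0$ for every $\alpha<1$. In particular the test is inconsistent at every level:
$$\limsup_{n\to\infty}P(p_n\leq\alpha)<1\qquad\mbox{for all }\alpha\in(0,1).$$
\end{theo}

The proof is in Appendix \ref{proofs}. The examples of Appendix \ref{examples} give the following consequence.

\begin{cor}\label{corol}
The $p$-value has the same limit distribution, concentrated on $(0,1)$, for all of the following laws and all values of their parameters:
\begin{enumerate}[label=(\roman*)]
\item the log-normal, exponential, Weibull and gamma distributions, and power laws with an exponential cutoff;
\item the log-gamma distributions with shape $\beta\neq1$, for which $1-F(x)\sim Cx^{-1/\gamma}(\log x)^{\beta-1}$.
\end{enumerate}
\end{cor}

Thus in the limit the $p$-value does not even distinguish exponential data from the regularly varying laws in (ii).

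\begin{rem}\label{remfix}\rm
\begin{enumerate}
\item In practice $p_n$ is approximated from $B$ bootstrap samples. For fixed $B$, the proof shows that the number of bootstrap statistics exceeding $T_n$ converges to a mixture of binomial distributions with parameters $B$ and $p_\infty$. So this version is inconsistent too. Requiring a minimal tail size $k\geq k_0$ changes nothing if $k_0=o(\kappa)$.
\item The failure is caused by the threshold selection and not by a lack of information. Take $k=\lfloor\sqrt n\rfloor$. Under any fixed null distribution $D_k$ is distribution free up to an event of vanishing probability, and $D_k=O_P(k^{-1/2})$. If $\rho=0$, then $D_k=(c+o_P(1))|A(\log(n/k))|$ by (\ref{large}) below, and $|A(\log(n/k))|=n^{o(1)}$. Hence the Lilliefors test based on $D_k$ is consistent against all laws in Corollary \ref{corol}.
\end{enumerate}
\end{rem}

We turn to the level. No test with nontrivial power can hold its level uniformly over all of $H_0$, since the Pareto tail may start beyond the data. It is therefore natural to consider the class $\mathcal H_\eps$ of continuous distributions that satisfy $H_0$ with a tail probability $e^{-y_0}\geq\eps$. The test in Remark \ref{remfix} has asymptotic level $\alpha$ uniformly over each $\mathcal H_\eps$. Algorithm \ref{algo} does not.

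\begin{theo}\label{theolevel}
For all $\alpha,\eta\in(0,1)$ there is an $\eps>0$ such that
$$\liminf_{n\to\infty}\ \sup_{F\in\mathcal H_\eps}P_F(p_n\leq\alpha)\geq1-\eta.$$
\end{theo}

This is also proved in Appendix \ref{proofs}. The distributions used there depend on $n$ and differ from a Pareto law by $O(n^{-1/2})$ below the true threshold. We do not determine the limiting rejection probability under a fixed null distribution, nor the numerical value of $P(p_\infty\leq\alpha)$. The discrete version of the procedure is not covered.

\appendix

\section{Assumptions for the main results}\label{assumptions}

\begin{enumerate}[label=(\textbf{A\arabic*})]
\item\label{A1} The distribution function $F$ is continuous and $F(0)=0$.
\item\label{A2} There are a number $\rho\leq0$, a positive function $a$ and a continuous function $A$ on $[0,\infty)$ with the following properties. The function $|A|$ decreases strictly to zero, and $A(y+x)/A(y)\to e^{\rho x}$ as $y\to\infty$ for every $x$. For every $K>0$, as $y\to\infty$,
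$$\sup_{x\geq-K}e^{-x/4}\Big|\frac{V(y+x)-V(y)}{a(y)}-x-A(y)\Psi(x)\Big|=o(|A(y)|).$$
\end{enumerate}

Apart from the monotonicity of $|A|$, assumption \ref{A2} is the usual second order condition of extreme value theory for $\log X$, in its uniform form (see \citet[Section 2.3]{dHF2006}).

Expanding $V(y+u+1)-V(y+u)$ at $y$ and at $y+u$ shows that $a(y+u)/a(y)\to1$ locally uniformly in $u$. Hence for all large $y$,
\begin{equation}\label{potter}
a(y')/a(y)\leq2e^{(y'-y)/4},\qquad y'\geq y.
\end{equation}

\section{Distributions that fulfill the assumptions}\label{examples}

\begin{lemma}\label{mises}
Let $\rho$ and $A$ have the properties in the first two sentences of \ref{A2}. If $V$ is twice continuously differentiable for large $y$, with $V'>0$ and $V''/V'\sim A$, then \ref{A2} holds with $a=V'$.
\end{lemma}

\noindent{\bf Proof.} Put $B=V''/V'$. Then $B(y+u)/A(y)\to e^{\rho u}$ locally uniformly in $u$, and for large $y$ this ratio is bounded on $u\geq-K$. Since $V'(y+u)/V'(y)=\exp\int_0^uB(y+w)\,dw$, we get
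$$\frac{V'(y+u)/V'(y)-1}{A(y)}\to\Psi'(u)$$
locally uniformly. For large $y$ the left side is at most $C|u|e^{|u|/8}$ in absolute value on $u\geq-K$. Integration over $u$ from $0$ to $x$ gives the assertion. \hfill$\Box$

\medskip

For the Weibull distribution $V$ is affine in $\log y$, so $V''/V'=-1/y$. If $\log X$ has density $e^{-w}$ and hazard rate $\lambda$, then $V''/V'=w'/\lambda-1$, evaluated at $V(y)$. The next three rows of the table follow from this identity, from the expansion of Mills' ratio and from
$$\int_u^\infty v^{\beta-1}e^{-v}dv=u^{\beta-1}e^{-u}\Big\{1+\frac{\beta-1}{u}+\frac{(\beta-1)(\beta-2)}{u^2}+O(u^{-3})\Big\}.$$
The last row follows by direct differentiation. The entries for $A$ and $\kappa$ are asymptotic equivalents.

\begin{center}\small
\begin{tabular}{|l|c|c|c|}
\hline
distribution & $A(y)$ & $\rho$ & $\kappa$\\
\hline
Weibull, exponential & $-1/y$ & $0$ & $(\log n)^2$\\
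log-normal & $-1/(2y)$ & $0$ & $4(\log n)^2$\\
tail density $Cx^{\beta-1}e^{-x/\theta}$, $\beta\in\mathbb R$ & $-1/y$ & $0$ & $(\log n)^2$\\
$\log X$ gamma with shape $\beta\neq1$ & $(1-\beta)/y^2$ & $0$ & $(\log n)^4/(1-\beta)^2$\\
Fr\'echet & $-e^{-y}/2$ & $-1$ & $(2n)^{2/3}$\\
\hline
\end{tabular}
\end{center}

Corollary \ref{corol} is Theorem \ref{theoboot} applied to the first four rows.

\section{Proofs of the main results}\label{proofs}

The letter $C$ denotes constants that may change from line to line. ``With high probability'' means with probability tending to one as $n\to\infty$.

\subsection{The limit process}

The map $\varphi_t$ is a seminorm. It vanishes exactly on the functions that are linear combinations of $1$ and $\log$ on $(0,t]$, and
\begin{equation}\label{lip}
\varphi_t(f)=\varphi_1(f(t\,\cdot))\leq Ct^{-3/4}\|f\|_t.
\end{equation}
For $f\in\E$ the maps $t\mapsto\varphi_t(f)$, $H_tf$ and $\Res_tf$ are continuous, the last one in every norm $\|\cdot\|_M$.

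If $h$ vanishes on $[t_0,\infty)$ and has integral zero, then $H_th=0$ for $t\geq t_0$. Therefore
\begin{equation}\label{comp}
\Pi_th(s)=s\,h(st),\qquad \varphi_t(h)=t^{-1}\sup_{u>0}u|h(u)|,\qquad t\geq t_0.
\end{equation}
This applies to $h=\Res_{t_0}f$ and gives
\begin{equation}\label{resid}
\varphi_t(\Res_{t_0}f)=(t_0/t)\,\varphi_{t_0}(f),\qquad t\geq t_0.
\end{equation}
The identity $\Psi(u+x)-\Psi(u)=e^{\rho u}\Psi(x)+x\Psi'(u)$ yields
\begin{equation}\label{drift}
\Pi_t\mu=t^{-\rho}b,\qquad b(s)=s\Big\{\Psi(-\log s)+\frac{\log s}{1-\rho}\Big\}.
\end{equation}
Fix $s_0\in(0,1)$ with $|b(s_0)|=\sup|b|=c$.

By the law of the iterated logarithm $Z\in\E$ almost surely, and
\begin{equation}\label{noise}
\varphi_t(Z)\leq Ct^{-3/4}\sup_{u\leq t}u^{-1/4}|W(u)|\to0\quad\mbox{almost surely as }t\to\infty.
\end{equation}
Let $\E_M$ be the separable Banach space of restrictions of $\E$ to $(0,M]$, with norm $\|\cdot\|_M$. The law of $Z$ on $\E_M$ is Gaussian. Its Cameron--Martin space contains the smooth functions with compact support in $(0,M]$, which are dense. Hence this law has full support (see \citet{Bog1998}).

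The differentiability statement in the next lemma is a special case of a theorem of \citet{Phe1978}. We include the short proof.

\begin{lemma}\label{gauss}
Let $f_0\in\E$ be nonrandom and $Y=f_0+Z$.
\begin{enumerate}[label=(\roman*)]
\item $P(\inf_{t\leq\eps}\varphi_t(Y)\leq v)\leq Cv\sqrt\eps$ for all $\eps,v>0$, where $C$ does not depend on $f_0$.
\item Let $\Lambda:\E_M\to\mathbb R$ be Lipschitz and $v\in\mathbb R$. Almost surely $\Lambda$ has a two-sided derivative $\Lambda'(Y;h)$ in every direction $h\in\E_M$. Almost surely on $\{\Lambda(Y)=v\}$ all these derivatives vanish.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} (i) The second difference $\delta_uf=f(u)-2f(2u)+f(4u)$ annihilates $1$ and $\log$. For $4u\leq t\leq8u$ we thus have $|\delta_uf|=|\delta_u\Res_tf|\leq32\varphi_t(f)$. The variable $\delta_uY$ is normal, and its variance is a positive constant times $1/u$. So $P(|\delta_uY|\leq32v)\leq Cv\sqrt u$. Now sum over $u=2^{-i}\eps/8$, $i\geq0$.

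(ii) For $h\neq 0$ in the Cameron--Martin space we can write $Y=Y^\perp+Nh$, where $N$ is a nondegenerate normal variable independent of $Y^\perp$. The function $\lambda\mapsto\Lambda(Y^\perp+\lambda h)$ is Lipschitz. It is therefore differentiable almost everywhere, and its derivative is zero almost everywhere on each level set. This proves the assertion for a countable dense set of directions. The difference quotients $\{\Lambda(Y+\lambda h)-\Lambda(Y)\}/\lambda$ are Lipschitz in $h$ uniformly in $\lambda$, so the assertion extends to all $h$. \hfill$\Box$

\bigskip

\noindent{\bf Proof of Lemma \ref{unique}.}
By Lemma \ref{gauss}(i), $\varphi_t(G)\to\infty$ almost surely as $t\to0$. By (\ref{drift}) and (\ref{noise}), $\varphi_t(G)\to c_\infty$ as $t\to\infty$.

Let $\rho=0$ and put $\xi_t=\sqrt t\,\Pi_tZ$. This is the function $\xi_1$ computed from the rescaled Brownian motion $t^{-1/2}W(t\,\cdot)$. The event $\{\sup_s|\xi_1(s)+b(s)|<c/2\}$ has positive probability, because $-b=\Pi_1(-\mu)$ and $Z$ has full support in $\E_1$. Brownian scaling is ergodic, so almost surely there are arbitrarily large $t$ with $\sup|\xi_t+b|<c/2$. For these $t$,
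\begin{equation}\label{cancel}
\varphi_t(G)=\sup\big|(1-t^{-1/2})b+t^{-1/2}(\xi_t+b)\big|\leq c-\frac{c}{2\sqrt t}.
\end{equation}
Thus $\Phi(G)<c_\infty$ for every $\rho\leq0$, and the infimum is attained. It is positive, since $\varphi_t(G)=0$ would make $W$ smooth on $(0,t)$.

For a compact interval $I\subset(0,M]$ let $\Lambda_I=\min_{t\in I}\varphi_t$, which is Lipschitz on $\E_M$ by (\ref{lip}). To prove uniqueness it suffices to show $P(\Lambda_I(G)=\Lambda_J(G))=0$ for disjoint compact intervals $I<J$ with rational endpoints. On this event let $v>0$ be the common value, attained at $t_1\in I$ and $t_2\in J$, and take $h=\Res_{t_1}G$. We have $\Pi_{t_1}h=\Pi_{t_1}G$, and $\varphi_{t_2}(h)=vt_1/t_2$ by (\ref{resid}). Hence for $0<\lambda<1$,
$$\Lambda_I(G-\lambda h)\leq v-\lambda v,\qquad \Lambda_J(G+\lambda h)\leq v+\lambda vt_1/t_2.$$
Both two-sided derivatives exist almost surely, and so
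$$\Lambda_I'(G;h)\geq v>vt_1/t_2\geq\Lambda_J'(G;h).$$
But Lemma \ref{gauss}(ii), applied to $\Lambda_I-\Lambda_J$, shows that they coincide almost surely on our event. The event therefore has probability zero. \hfill$\Box$

\subsection{Expansion of the distance}

We start with two deterministic properties of the distance (\ref{DQ}). Write $\Delta_jQ=Q(j)-2Q(2j)+Q(4j)$.

\begin{lemma}\label{determ}
Let $Q$ be nonincreasing on $(0,k]$.
\begin{enumerate}[label=(\roman*)]
\item There are absolute constants $\eta_0,C>0$ with the following property. If $Q(sk)=\beta+a\{-\log s+f(s)\}$ for $0<s\leq1$, with $a>0$ and $\eta=\|f\|_1\leq\eta_0$, then
$$\gamma(Q,k)=a(1+H_1f),\qquad |D(Q,k)-\varphi_1(f)|\leq C\eta^{4/3}.$$
\item If $4j\leq k$ and $\eta=(k/j)D(Q,k)\leq1/25$, then
$$|\Delta_jQ|\leq16\eta\,\{Q(2j)-Q(4j)\}.$$
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} (i) The first formula is immediate, and $|H_1f|\leq8\eta$. The exponential in (\ref{DQ}) equals $se^{-u(s)}$, where $u=\Res_1f/(1+H_1f)$ satisfies $|u(s)|\leq C\eta s^{-3/4}$. For $s\geq s_1=\eta^{4/3}$ the function $u$ is bounded, so
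$$se^{-u(s)}-s=-\Pi_1f(s)+O(\eta^2s^{-1/2})=-\Pi_1f(s)+O(\eta^{4/3}).$$
For $s<s_1$, monotonicity of $Q$ gives $se^{-u(s)}\leq s_1e^{-u(s_1)}\leq C\eta^{4/3}$. In this range $s$ and $|\Pi_1f(s)|\leq C\eta s^{1/4}$ are also $O(\eta^{4/3})$.

(ii) Let $\gamma=\gamma(Q,k)$. Taking $s=i/k$ in (\ref{DQ}) gives
$$\big|\{Q(i)-Q(k)\}/\gamma+\log(i/k)\big|\leq2\eta,\qquad i=j,2j,4j.$$
Hence $|\Delta_jQ|\leq8\eta\gamma$ and $Q(2j)-Q(4j)\geq(\log2-4\eta)\gamma\geq\gamma/2$. \hfill$\Box$

\medskip

The next lemma is designed to cover the original sample and the bootstrap sample at once. We call a sequence of random nonincreasing functions $Q$ on $(0,n]$ {\it regular} if
\begin{equation}\label{regular}
Q(x)=V\big(\log(n/x)+\zeta(x)\big)+a_nr(x),
\end{equation}
where $x\mapsto\log(n/x)+\zeta(x)$ is positive and nonincreasing, and
\begin{align}
\sup_x e^{\zeta(x)}&=O_P(1),\label{R1}\\
\sqrt l\,\sup_x\min(1,x/l)^{3/4}|\zeta(x)|&=O_P(1)\quad\mbox{uniformly in }1\leq l\leq n,\label{R2}\\
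\sqrt\kappa\,\sup_x(x/\kappa)^{3/4}|r(x)|&=O_P(1).\label{R3}
\end{align}
Uniformity in (\ref{R2}) means that the family of these variables, indexed by $n$ and $l$, is tight. With such a $Q$ we associate
\begin{equation}\label{defg}
g(t)=\frac1{A_n}\Big\{\frac{Q(\kappa t)-V(y_n)}{a_n}+\log t\Big\}.
\end{equation}

\begin{lemma}\label{expansion}
Assume \ref{A2} and let $Q$ be regular.
\begin{enumerate}[label=(\roman*)]
\item For all $0<\eps<1<M$,
\begin{align*}
\big\|g-\mu-A_n^{-1}(\zeta+r)(\kappa\,\cdot)\big\|_M&=o_P(1),\\
\max_{\eps\kappa\leq k\leq M\kappa}\big|\sqrt\kappa\,D(Q,k)-\varphi_{k/\kappa}(g)\big|&=o_P(1).
\end{align*}
\item For every $v<c_\infty$,
$$\lim_{M\to\infty}\limsup_{n\to\infty}P\Big(\min_{M\kappa\leq k\leq n}\sqrt\kappa\,D(Q,k)\leq v\Big)=0.$$
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} Fix $M\geq1$ and a sequence $\delta_n\to0$ with $\delta_nn\geq\kappa$. For $\kappa\leq x\leq\delta_nn$ and $s\leq M$ put $y=\log(n/x)$ and $\xi(s)=-\log s+\zeta(sx)$. By monotonicity and (\ref{R2}), with high probability $\xi(s)\geq\xi(M)\geq-\log M-1$ for all these $x$ and $s$. By (\ref{R1}), $e^{\xi(s)/4}\leq s^{-1/4}O_P(1)$. Thus \ref{A2} gives
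\begin{equation}\label{main}
\frac{Q(sx)-V(y)}{a(y)}+\log s=\zeta(sx)+\frac{a_n}{a(y)}r(sx)+A(y)\{\mu(s)+e_x(s)\},
\end{equation}
where $|e_x(s)|\leq|\Psi(\xi(s))-\Psi(-\log s)|+o_P(1)s^{-1/4}$ uniformly in $x$ and $s$.

The first term in this bound is at most $s^{-1/4}O_P(1)$. On each interval $s_1\leq s\leq M$ it is uniformly $o_P(1)$ by (\ref{R2}). Letting $s_1\to0$ we obtain
$$\sup_{\kappa\leq x\leq\delta_nn}\|e_x\|_M=o_P(1).$$

(i) The first assertion is (\ref{main}) for $x=\kappa$. Together with (\ref{R2}) and (\ref{R3}) it implies $\|g\|_M=O_P(1)$. The second assertion then follows from Lemma \ref{determ}(i) with $f(s)=A_ng(sk/\kappa)$.

(ii) First consider $k>\delta n$ for a fixed $\delta>0$. Choose $y>\log(1/\delta)$ such that $V$ is continuous at $y$, $y+\ell$ and $y+2\ell$, where $\ell=\log2$, and so large that
$$V(y+2\ell)-2V(y+\ell)+V(y)=a(y)A(y)\{\Psi(2\ell)-2\Psi(\ell)+o(1)\}\neq0.$$
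This is possible because $\Psi$ is strictly convex and $\Psi(0)=0$. Let $j=\lfloor ne^{-y}/4\rfloor$. At the points $j,2j,4j$ both $\zeta$ and $a_nr$ are $o_P(1)$, by (\ref{R2}), (\ref{R3}) and (\ref{potter}). So $\Delta_jQ$ converges in probability to a nonzero constant, and $Q(2j)-Q(4j)=O_P(1)$. By Lemma \ref{determ}(ii), $\min_{k>\delta n}D(Q,k)$ is bounded away from zero in probability. As this holds for each $\delta$, there is a sequence $\delta_n\to0$ with $\delta_nn/\kappa\to\infty$ and
$$P\Big(\min_{k>\delta_nn}\sqrt\kappa\,D(Q,k)\leq v\Big)\to0.$$

Now let $M\kappa\leq k\leq\delta_nn$ and apply (\ref{main}) with $x=k$ and $s\leq1$. By (\ref{R2}) with $l=M\kappa$, the first term on the right has norm $\|\cdot\|_1$ at most $(M\kappa)^{-1/2}O_P(1)$. The same is true of the second term, by (\ref{R3}) and $a_n/a(y)\leq2(k/\kappa)^{1/4}$. These bounds are uniform in $k$, and the $O_P(1)$ terms are tight uniformly in $M$. Since $|A(y)|\geq\kappa^{-1/2}$, Lemma \ref{determ}(i) yields
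\begin{equation}\label{large}
D(Q,k)=|A(\log(n/k))|\,\big\{c+M^{-1/2}O_P(1)+o_P(1)\big\}
\end{equation}
uniformly in these $k$. Finally,
$$\sqrt\kappa\,|A(\log(n/k))|\geq\sqrt\kappa\,|A(y_n-\log M)|\to M^{-\rho}.$$
Letting $M\to\infty$ proves (ii). \hfill$\Box$

\subsection{Uniform order statistics}

Let $\Gamma_i$ be the partial sums of independent standard exponential variables. Then $U_i=\Gamma_i/\Gamma_{n+1}$, $i\leq n$, are distributed as uniform order statistics. Put
$$E_i=-\log U_i,\qquad \zeta_n(x)=\log\frac{x}{nU_{\lceil x\rceil}}=\log\frac{x}{\Gamma_{\lceil x\rceil}}+\log\frac{\Gamma_{n+1}}n.$$
We may take $L_i=V(E_i)$, so that $Q_n$ has the form (\ref{regular}) with $\zeta=\zeta_n$ and $r=0$.

By the theorem of \citet{KMT1976} we may also assume that $\Gamma_i=i+B(i)+O(\log i)$ almost surely, for a Brownian motion $B$. Since $\kappa A_n^2=1$, the process $W_n(t)=-B(\kappa t)/(\kappa A_n)$ is a standard Brownian motion for each $n$. Let $Z_n$, $G_n$ and $\tau_n$ be the versions of $Z$, $G$ and $\tau$ computed from $W_n$.

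\begin{lemma}\label{order}
\begin{enumerate}[label=(\roman*)]
\item $\zeta_n$ satisfies (\ref{R1}) and (\ref{R2}), and $\|A_n^{-1}\zeta_n(\kappa\,\cdot)-Z_n\|_M=o_P(1)$ for every $M$.
\item Let $S_j=E_j-2E_{2j}+E_{4j}$, where $j$ runs through the powers $1,2,4,\dots$ with $4j\leq n$. Then $\max_j(E_j-E_{4j})=O_P(1)$. For any constants $d_j$ and $\eta,l>0$,
$$P\big(|S_j-d_j|\leq\eta\mbox{ for some }j\leq l\big)\leq14\,\eta\sqrt l.$$
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} Almost surely the ratios $\Gamma_i/i$ are bounded and bounded away from zero. This gives (\ref{R1}) and the first assertion of (ii). It also shows that $|\log(\Gamma_i/i)|\leq C'|\Gamma_i-i|/i$ for a finite random variable $C'$. Doob's inequality on dyadic blocks yields
$$E\Big[\sup_i\min(1,i/l)^{3/4}\frac{|\Gamma_i-i|}{i}\Big]\leq C\sum_{m\geq0}\min(1,2^m/l)^{3/4}2^{-m/2}\leq Cl^{-1/2}.$$
Moreover $\min(1,x/l)^{3/4}|\log(x/\lceil x\rceil)|\leq Cl^{-3/4}$ and $\log(\Gamma_{n+1}/n)=O_P(n^{-1/2})$. This proves (\ref{R2}).

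On an interval $[t_1,M]$ the strong approximation and $\kappa/n\to0$ give $A_n^{-1}\zeta_n(\kappa t)=Z_n(t)+o_P(1)$ uniformly. On $(0,t_1]$ both processes have norm $t_1^{1/4}O_P(1)$, by (\ref{R2}) with $l=t_1\kappa$ and by Brownian scaling. Letting $t_1\to0$ completes (i).

By R\'enyi's representation, $E_j-E_{2j}$ is independent of $E_{2j}-E_{4j}$ and is a sum of independent exponential variables with means $1/j,\dots,1/(2j-1)$. Its density is log-concave and its variance is at least $1/(4j)$. A log-concave density is bounded by the reciprocal of its standard deviation. Hence $P(|S_j-d_j|\leq\eta)\leq4\eta\sqrt j$, and summing over $j$ gives (ii). \hfill$\Box$

\subsection{Proofs of the theorems}

\noindent{\bf Proof of Theorem \ref{theostat}.}
By Lemma \ref{order}(i), $Q_n$ is regular. Let $g_n$ be the associated function (\ref{defg}). Lemmas \ref{expansion}(i) and \ref{order}(i) give, for all $\eps$ and $M$,
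\begin{equation}\label{local}
\|g_n-G_n\|_M=o_P(1),\qquad\max_{\eps\kappa\leq k\leq M\kappa}|\sqrt\kappa\,D_k-\varphi_{k/\kappa}(G_n)|=o_P(1).
\end{equation}

Next we exclude small $k$ by showing that for each $v>0$,
\begin{equation}\label{small}
\lim_{\eps\to0}\limsup_{n\to\infty}P\Big(\min_{k\leq\eps\kappa}\sqrt\kappa\,D(Q_n,k)\leq v\Big)=0.
\end{equation}
Since $D(Q_n,k)\geq1/(2k)$, we may assume $k\geq4$. Let $j$ be the power of two with $4j\leq k<8j$. If $\sqrt\kappa\,D(Q_n,k)\leq v$ and $n$ is large, Lemma \ref{determ}(ii) gives
\begin{equation}\label{three}
|\Delta_jQ_n|\leq128\,v\kappa^{-1/2}\{Q_n(2j)-Q_n(4j)\}.
\end{equation}
Let $\eps\leq1/2$. With high probability $E_{4j}\geq y_n$, and hence $|A(E_{4j})|\leq\kappa^{-1/2}$, for all $j$ with $4j\leq\eps\kappa$. On the event $\{\max_j(E_j-E_{4j})\leq K\}$, assumption \ref{A2} at $y=E_{4j}$ then gives
$$\{Q_n(i)-Q_n(4j)\}/a(E_{4j})=E_i-E_{4j}+O(\kappa^{-1/2}),\qquad i=j,2j,$$
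with a constant depending only on $K$. So (\ref{three}) implies $|S_j|\leq C(K,v)\kappa^{-1/2}$. By Lemma \ref{order}(ii), this happens for some $j\leq\eps\kappa$ with probability at most $14\,C(K,v)\sqrt\eps$. Letting $\eps\to0$ and then $K\to\infty$ proves (\ref{small}).

The law of $G_n$ does not depend on $n$. By Lemma \ref{unique} we can choose $v<c_\infty$ such that $\Phi(G_n)<v$ with probability as close to one as we wish. By (\ref{small}) and Lemma \ref{expansion}(ii) we can then choose $\eps$ and $M$ such that, again with probability close to one for large $n$, $\tau_n\in(\eps,M)$ and $\sqrt\kappa\,D_k>v$ for all $k\notin[\eps\kappa,M\kappa]$. Now (\ref{local}), the continuity of $t\mapsto\varphi_t(G_n)$ and the uniqueness of its minimizer give
\begin{equation}\label{concl}
\sqrt\kappa\,T_n=\Phi(G_n)+o_P(1),\qquad \hat\tau:=\hat k/\kappa=\tau_n+o_P(1).
\end{equation}
Finally, $\hat\gamma/a_n-1=A_nH_{\hat\tau}g_n$, and $H_{\hat\tau}g_n=H_{\tau_n}G_n+o_P(1)$. \hfill$\Box$

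\bigskip

\noindent{\bf Proof of Theorem \ref{theoboot}.}

{\it Step 1: the process $G^*$.} Given $W$, the process $G^*$ is the sum of $Z'$ and a fixed element of $\E$. So $\varphi_t(G^*)\to\infty$ as $t\to0$, by Lemma \ref{gauss}(i). Further,
$$G^*=\mu+(Z+Z')-\Res_\tau G.$$
Here $Z+Z'$ is distributed as $\sqrt2Z$, and $\varphi_t(\Res_\tau G)=O(1/t)$ by (\ref{resid}). Therefore $\varphi_t(G^*)\to c_\infty$ as $t\to\infty$. For $\rho=0$ the argument for (\ref{cancel}) applies with an additional term $O(1/t)$. Hence almost surely $\Phi(G^*)<c_\infty$, and $\Phi(G^*)=\Lambda_I(G^*)$ for some compact interval $I$ with rational endpoints.

The functional $\Lambda_I$ is positively homogeneous, so $\Lambda_I'(G^*;G^*)=\Lambda_I(G^*)$. By Lemma \ref{gauss}(ii), the conditional law of $\Lambda_I(G^*)$ given $W$ has no atom in $(0,\infty)$. Since $\Phi(G)>0$,
\begin{equation}\label{noties}
P(\Phi(G^*)=\Phi(G))=0.
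\end{equation}

{\it Step 2: the bootstrap sample is regular.} Define $\hat Q(x)=L_{\hat k}+\hat\gamma\log(\hat k/x)$ for $x\leq\hat k$ and $\hat Q(x)=Q_n(x)$ for $\hat k<x\leq n$. If $U$ is uniform on $(0,1)$, then $\hat Q(nU)$ has the conditional law of $\log X_1^*$. Inserting (\ref{defg}) and $\hat\gamma=a_n(1+A_nH_{\hat\tau}g_n)$ gives the exact identity
$$\hat Q(x)=Q_n(x)-a_nA_nh_n(x/\kappa),\qquad h_n=\Res_{\hat\tau}g_n.$$
By (\ref{local}) and (\ref{concl}),
\begin{equation}\label{hn}
\sup_{t>0}t^{3/4}|h_n(t)-\Res_{\tau_n}G_n(t)|=o_P(1).
\end{equation}

Let $U_i'$, $E_i'$, $\zeta_n'$ and $Z_n'$ be constructed from an independent copy of $((\Gamma_i),B)$, and put $x^*=nU'_{\lceil x\rceil}=xe^{-\zeta_n'(x)}$. The step function of the bootstrap sample can be taken as $Q_n^*(x)=\hat Q(x^*)$. It has the form (\ref{regular}) with
$$\zeta(x)=\zeta_n'(x)+\zeta_n(x^*),\qquad r(x)=-A_nh_n(x^*/\kappa).$$
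By (\ref{R1}) for $\zeta_n'$ we have $\sup_xx/x^*=O_P(1)$. Hence (\ref{R1}) and (\ref{R2}) carry over from $\zeta_n$ and $\zeta_n'$ to $\zeta$, and (\ref{R3}) follows from (\ref{hn}). So $Q_n^*$ is regular.

The time change $t\mapsto t^*=(\kappa t)^*/\kappa$ is nondecreasing and satisfies $\sup_tt/t^*=O_P(1)$. It converges in probability to the identity, uniformly on compact subsets of $(0,\infty)$. Therefore $\sup_{t\leq M}t^{3/4}|f(t^*)-f(t)|=o_P(1)$ for $f=Z_n$ and for $f=\Res_{\tau_n}G_n$, which are random elements of $\E$ with fixed laws. By Lemma \ref{expansion}(i), Lemma \ref{order}(i) and (\ref{hn}), the function $g_n^*$ associated with $Q_n^*$ satisfies
\begin{equation}\label{gstar}
\|g_n^*-G_n^*\|_M=o_P(1),\qquad G_n^*=G_n-\Res_{\tau_n}G_n+Z_n'.
\end{equation}

{\it Step 3: convergence of $p_n$.} Property (\ref{small}) also holds for $Q_n^*$. Indeed, by (\ref{concl}) the probability that $\hat k\geq2\eps\kappa$ is close to one for small $\eps$ and large $n$. In that case, with high probability, $Q_n^*(i)=L_{\hat k}+\hat\gamma\log(\hat k/n)+\hat\gamma E_i'$ for all $i\leq\eps\kappa$. The argument following (\ref{three}) then applies without error term.

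By (\ref{gstar}), $\{Q_n^*(\kappa t)-V(y_n)\}/a_n\to-\log t$ locally uniformly in probability. So for fixed $0<t_1<t_2$ the interval $[t_1\kappa,t_2\kappa]$ contains an admissible index with high probability. Using Step 1 and Lemma \ref{expansion}, the argument for (\ref{concl}) now gives
$$\sqrt\kappa\,T_n^*=\Phi(G_n^*)+o_P(1).$$

As in \citet{BK2019}, we pass to the conditional law by taking several conditionally independent bootstrap samples. Let $T^*_{n,1},\dots,T^*_{n,m}$ be their statistics, and let $G_1^*,\dots,G_m^*$ be defined by (\ref{Gstar}) with independent copies of $Z'$. The last display holds for each sample, with the same $G_n$. By (\ref{concl}) and (\ref{noties}),
\begin{align*}
E[p_n^m]&=P(T^*_{n,i}\geq T_n\mbox{ for all }i\leq m)\\
&\to P(\Phi(G_i^*)\geq\Phi(G)\mbox{ for all }i\leq m)=E[p_\infty^m].
\end{align*}
The variables are bounded, so $p_n$ converges in distribution to $p_\infty$.

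{\it Step 4: $0<p_\infty<1$.} Condition on $W$ and put $v=\Phi(G)\in(0,c_\infty)$. Since $Z'$ has full support in $\E_1$, the event $\{\varphi_1(G^*)<v\}$ has positive probability. So $p_\infty<1$.

As in Step 1, $|\Pi_tG^*(s_0)|\to c_\infty$ almost surely as $t\to\infty$. Choose $M$ such that $\inf_{t\geq M}|\Pi_tG^*(s_0)|>v$ with probability at least $3/4$. Let $f$ be a smooth function with integral zero that vanishes on $[s_0M,\infty)$ and equals $t$ near zero. We consider $G^*+\lambda f$ on three ranges of $t$.
\begin{itemize}
\item By (\ref{comp}), $\Pi_tf(s_0)=0$ for $t\geq M$. Hence for every $\lambda$ we have $\inf_{t\geq M}\varphi_t(G^*+\lambda f)>v$ with probability at least $3/4$.
\item By Lemma \ref{gauss}(i) there is an $\eps\in(0,M)$ such that, for every $\lambda$, $\inf_{t\leq\eps}\varphi_t(G^*+\lambda f)>v$ with probability at least $3/4$.
\item The function $t\mapsto\varphi_t(f)$ is continuous and positive on $[\eps,M]$. So for large $\lambda$ we have $\min_{\eps\leq t\leq M}\varphi_t(G^*+\lambda f)>v$ with probability at least $3/4$.
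\end{itemize}
Thus $\Phi(G^*+\lambda f)\geq v$ with probability at least $1/4$. The function $tf(t)$ lies in the Cameron--Martin space of Brownian motion on $[0,\infty)$. Hence the conditional laws of $G^*$ and $G^*+\lambda f$ are equivalent, and $p_\infty>0$.

{\it Step 5: $p_\infty$ exceeds $\alpha$ with positive probability.} For $0<\eta\leq1$ the event $\{\|G\|_1\leq\eta\}$ has positive probability and depends only on $W$ on $[0,1]$. On this event $\sup_{u\leq1}u^{-1/4}|W(u)|\leq1+\|\mu\|_1$. The later increments of $W$ are independent of it. By (\ref{drift}) and (\ref{noise}) there is therefore an $M_0\geq1$, not depending on $\eta$, such that for all $M\geq M_0$ the event
$$\Omega_{\eta,M}=\Big\{\|G\|_1\leq\eta,\ \inf_{t\geq M}\varphi_t(G)\geq3c/4\Big\}$$
has positive probability.

On $\Omega_{\eta,M}$ we have $\Phi(G)\leq\varphi_1(G)\leq C\eta$. If $C\eta<c/4$, then $\tau<M$, and (\ref{resid}) gives $\varphi_t(G^*)\geq c/2-\varphi_t(Z')$ for $t\geq M$. Using Lemma \ref{gauss}(i) for $t\leq M$, we obtain on $\Omega_{\eta,M}$
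$$1-p_\infty\leq P\Big(\sup_{t\geq M}\varphi_t(Z')\geq c/4\Big)+C\eta\sqrt M.$$
The right side is smaller than $1-\alpha$ if we first take $M$ large and then $\eta$ small. Thus $P(p_\infty>\alpha)>0$. The portmanteau theorem now gives $\limsup_nP(p_n\leq\alpha)\leq P(p_\infty\leq\alpha)<1$. \hfill$\Box$

\bigskip

\noindent{\bf Proof of Theorem \ref{theolevel}.}
Put $N_n=C\|\sqrt n\,\zeta_n(n\,\cdot)\|_1$, with $C$ from (\ref{lip}). Then $\varphi_t(\sqrt n\,\zeta_n(n\,\cdot))\leq N_n/t$ for $t\leq1$, and $N_n$ is tight by (\ref{R2}) with $l=n$. Choose $K$ such that
$$\limsup_{n\to\infty}P(N_n>K/6)<\min(\alpha,\eta/2).$$
For $\eps<1/3$ let $f$ be a smooth function with support in $[\eps,2\eps]$, integral zero and $\sup_uu|f(u)|=K$. For large $n$ the function
$$V_n(y)=y+n^{-1/2}f(e^{-y})$$
is strictly increasing and defines a distribution $F_n\in\mathcal H_\eps$. For a sample from $F_n$ we may take $L_i=E_i+n^{-1/2}f(U_i)$. Note that $\sup_{t\leq1}|f(U_{\lceil nt\rceil})-f(t)|=o_P(1)$.

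Suppose first that $\sqrt n\,D_k\leq2K$ for some $k\leq2\eps n$. For large $n$ we have $k\geq4$, and (\ref{three}) holds with $v=2K$ and $n$ in place of $\kappa$. On $\{\max_j(E_j-E_{4j})\leq K'\}$ this implies, with high probability,
$$|S_j-d_j|\leq\{256K(K'+1)+1\}n^{-1/2}$$
for the constants $d_j=-n^{-1/2}\{f(j/n)-2f(2j/n)+f(4j/n)\}$. The factor in braces does not depend on $\eps$ or $f$. By Lemma \ref{order}(ii) we can fix first $K'$ and then $\eps$ such that
\begin{equation}\label{lev1}
\limsup_{n\to\infty}P\Big(\min_{k\leq2\eps n}\sqrt n\,D_k\leq2K\Big)\leq\eta/2.
\end{equation}

For $t=k/n>2\eps$ we have $\varphi_t(f)=K/t$ by (\ref{comp}). Lemma \ref{determ}(i) thus gives, uniformly in these $k$,
$$\big|(k/n)\sqrt n\,D_k-K\big|\leq N_n+o_P(1).$$
Assume that $N_n\leq K/6$. Up to terms $o_P(1)$ we then have $\sqrt n\,D_n\leq7K/6$, $\sqrt n\,D_k\geq5K/4$ for $2\eps n<k<2n/3$, and $\sqrt n\,D_k\geq5K/6$ for all $k>2\eps n$. Together with (\ref{lev1}) this shows that the event
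$$\Omega_n=\{\hat k\geq2n/3,\ \sqrt n\,T_n\geq K/2\}$$
satisfies $\liminf_nP(\Omega_n)\geq1-\eta$.

On $\Omega_n$ consider the bootstrap sample and $k=\lfloor n/2\rfloor$. If $U'_{k+1}\leq2/3$, which holds with high probability, the $k+1$ largest bootstrap observations come from the fitted Pareto tail. Then $k$ is admissible, and $D(Q_n^*,k)$ is a function of $U_1',\dots,U_k'$ alone. By Lemma \ref{determ}(i) it satisfies $\sqrt n\,D(Q_n^*,k)\leq2N_n'+o_P(1)$, where $N_n'$ is a copy of $N_n$ and neither term depends on the data. Hence on $\Omega_n$,
$$p_n\leq P(N_n'>K/6)+o(1)<\alpha$$
for all large $n$. \hfill$\Box$

\end{document}
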